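# Bott-type Seiberg–Witten Floer homology: the size of the shift and singular metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bott-type Seiberg–Witten Floer homology of a rational homology sphere is independent of the smooth metric and reference connection, up to a shift in degree. We bound this shift, with optimal exponents, in terms of the uniform distortion of the metrics and the negative part of the Lichnerowicz curvature term. We also extend the invariance to conical metrics and singular connections, over the whole range in which the Dirac operator is essentially self-adjoint. This covers all spin$^c$ orbifolds with $b_1=0$ and gives rank inequalities for branched covers.

## Table of Contents

1. Introduction
2. Preliminaries
3. Approximate trajectories: an a priori estimate
4. The Floer spectrum and its stability
5. Index estimates
6. Conical parameters and smoothing
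7. Invariance

Appendix A. Branched covers

## 1. Introduction

Seiberg–Witten Floer theory on a rational homology sphere $Y$ has to cope with the reducible critical point of the Chern–Simons functional. As the metric varies, eigenvalues of the Dirac operator cross zero, and the homology built from the irreducible critical points jumps. Wang and Ye [28] proposed to divide only by based gauge transformations and to apply Morse–Bott theory to the quotient. Their main result, [28, Theorem 8.1], states that the resulting Bott-type homology and cohomology do not depend on the metric and the perturbation, up to isomorphisms that shift the degree.

The invariance has since been refined in several ways. Marcolli and Wang [25] treated the equivariant theory. Manolescu [23] constructed an $S^1$-equivariant spectrum and absorbed the shift into eta invariants. Kronheimer and Mrowka [16] covered all closed 3-manifolds, Lidman and Manolescu [20] compared these two constructions, and Sasahira and Stoffregen [26] extended the spectrum to many manifolds with $b_1>0$.

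We take the Bott-type homology in its present-day form, as the non-equivariant homology of Manolescu's spectrum, graded so that the reducible has degree zero. We neither use nor compare with the chain complex of [28].

Two features of the original theorem persist in these refinements. The shift is identified as twice a spectral flow, but it is not estimated, and it does take arbitrarily large values [10, §3]. Moreover, the metric has to be smooth. We address both points in Theorem 7.1.

**The Size of the Shift**

A *parameter* is a pair $(g,B)$ consisting of a metric and a reference spin$^c$ connection. A flat $B$ gives the unperturbed equations. Let $s$ be the scalar curvature and put
$$W=\max(|F_B|-s/4,\,0).$$
Fix a metric $g_*$. For two smooth parameters with $\Lambda^{-1}g_*\le g_i\le\Lambda g_*$, we prove that the shifting degree $m$ satisfies
$$|m|\le C(Y,g_*,\Lambda)\,\big(1+\|W_0\|_{L^{3/2}}+\|W_1\|_{L^{3/2}}\big)^2.\tag{1.1}$$
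Neither the exponent $2$ nor the exponent $3/2$ can be lowered.

No derivative of the metrics enters (1.1), except through the negative part of the scalar curvature. In particular, the spectral flow of the Dirac operator is bounded on any set of uniformly equivalent metrics with a common lower bound for $s$. No controlled path between the metrics is needed.

The closest estimates known to us assume much more about the metric. Cheeger and Gromov [4] bound eta invariants under two-sided curvature bounds, Taubes [27] keeps the metric fixed, and Lin and Lipnowski [22] treat hyperbolic metrics. From [22] and [27] we take the idea of bounding the degrees of critical points by a spectral flow estimate. We combine it with a conformal change, in the tradition of Hijazi [13] and LeBrun [18]. Our conformal factor corrects the scalar curvature by more than is necessary, and the surplus compensates for the loss in the Sobolev inequality.

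**Singular Metrics**

Let $g$ have cone angle $2\pi\beta_e$ along the edges $e$ of a graph in $Y$, and let $B$ have holonomy parameter $\alpha_e$ around $e$. The Dirac operator is essentially self-adjoint exactly when, modulo integers,
$$|\alpha_e|\le\tfrac12(1-\beta_e)\quad\text{for all }e.\tag{1.2}$$
Under this condition we construct the Floer spectrum directly from the singular equations. We prove that it is the spectrum of the smooth manifold $Y$, up to a shift. Thus it does not depend on the singular set, the angles or the holonomies. In particular, the Floer spectrum of a spin$^c$ orbifold with $b_1=0$ is that of its underlying manifold.

For the numerical Seiberg–Witten invariant of 3-orbifolds, a comparison with the underlying manifold is due to Chen [5]. Conditions of the type (1.2) are familiar from the linear theory [1, 6].

The proof uses the known principle that a cone angle below $2\pi$ is concentrated positive curvature; see for example [19]. Condition (1.2) says that this curvature dominates the concentrated flux of $B$. At the vertices we deform the cross-section slowly, an idea used in [7].

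**Branched Covers**

Let $\widetilde Y\to Y$ be a regular branched cover of rational homology spheres. Suppose that the deck group is a $p$-group and that the branch set is a link whose components have orders $n_1,\dots,n_c$. In Appendix A we deduce
$$n_1\cdots n_c\,\dim HF_{\rm red}(Y;\mathbb F_p)\le\dim HF_{\rm red}(\widetilde Y;\mathbb F_p).\tag{1.3}$$
Rank inequalities were known for unbranched covers [21], for double covers branched along nullhomologous links [11], and for maps between Seifert homology spheres [14]. We adapt the Smith theory argument of [21].

**What Is Not Proved**

The examples showing that (1.1) is sharp vary the connection. We do not know the best exponent when $B$ is required to be flat. Outside the range (1.2) the Dirac operator needs boundary conditions along the graph, and we do not treat that case. As in [28, Theorem 8.1], we assume $b_1(Y)=0$.

## 2. Preliminaries

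Let $Y$ be a closed, connected, oriented 3-manifold with $b_1(Y)=0$. Fix a spin$^c$ structure $\mathfrak s$ and a smooth metric $g_*$. Let $\Sigma\subset Y$ be a finite graph made of smooth arcs and circles, possibly empty, and put $Y^\circ=Y\setminus\Sigma$. Logarithmic cut-offs give functions $\xi_k\in C_c^\infty(Y^\circ)$ with
$$0\le\xi_k\le1,\qquad \xi_k\to1\text{ pointwise on }Y^\circ,\qquad\|d\xi_k\|_{L^2}\to0.\tag{2.1}$$

A *parameter* $(g,B)$ consists of a smooth metric on $Y^\circ$ and a smooth connection on the determinant line of $\mathfrak s$ over $Y^\circ$. It is called *smooth* if it extends smoothly to $Y$. We also write $B$ for the induced connection on the spinor bundle $S$, and $F_B$ for half the curvature of the determinant line. Spinor bundles of different metrics are identified by the standard isometry.

We use the sign conventions of [16], and $\rho$ denotes Clifford multiplication. Define the imaginary 1-form $\tau(\phi)$ by $\langle b,\tau(\phi)\rangle=\frac12\langle\phi,\rho(b)\phi\rangle$. Then $|\tau(\phi)|=\frac12|\phi|^2$ and $\rho(\tau(\phi))\phi=\frac12|\phi|^2\phi$. The Chern–Simons functional is
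$$\mathbf{cs}(b,\phi)=\tfrac12\langle b,*db\rangle_{L^2}+\tfrac12\langle\phi,D_{B+b}\phi\rangle_{L^2}.$$
Its critical points are the solutions of
$$*db+\tau(\phi)=0,\qquad D_{B+b}\phi=0.\tag{2.2}$$
Non-flat reference connections are also used in [3].

We have $D_B^2=\nabla^*\nabla+s/4+\rho(F_B)$, and the zeroth order part is at least $-W$. Put $\mathcal D=D_B\oplus(d+d^*)$, acting on $S\oplus\Lambda^*$. Let $W'$ be the least function with $W'\ge W$ and $\mathrm{Ric}\ge-W'$. The Weitzenböck formulas give $\mathcal D^2\ge\nabla^*\nabla-W'$.

**Definition 2.1.** A parameter is *tame with constant $\Lambda$* if:

1. $\Lambda^{-1}g_*\le g\le\Lambda g_*$;
2. $\int W'\psi^2\le\frac1{32}\int|d\psi|^2+\Lambda\int\psi^2$ for all $\psi\in C_c^\infty(Y^\circ)$;
3. $\mathcal D$ is essentially self-adjoint on compactly supported smooth sections over $Y^\circ$.

Constants $C$ depend only on $(Y,g_*,\Lambda)$ unless we say otherwise.

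Let $H^1$ be the space of $L^2$ sections over $Y^\circ$ with covariant derivative in $L^2$. Under (1), compactly supported smooth sections are dense in $H^1$: replace $\psi$ by $\psi\min(1,M/|\psi|)$, multiply by $\xi_k$, and mollify. For functions, $H^1$ is therefore the usual Sobolev space of $Y$.

Kato's inequality gives $\|\psi\|_{L^6}\le C\|\psi\|_{H^1}$. Together with Rellich's theorem on compact subsets of $Y^\circ$, this shows that $H^1\to L^p$ is compact for $p<6$. Under (1) and (2) we have
$$\|\psi\|_{H^1}\le C(\|\mathcal D\psi\|_{L^2}+\|\psi\|_{L^2}),\qquad\psi\in H^1.\tag{2.3}$$
So the closure of $\mathcal D$ has domain $H^1$. Condition (3) says that $\psi,\mathcal D\psi\in L^2$ implies $\psi\in H^1$. Every smooth parameter is tame with some constant.

Let $\mathcal K$ be the orthogonal complement of $dH^1$ in the imaginary $L^2$ one-forms, and let $\pi$ be the orthogonal projection onto $\mathcal K$. Put
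$$\mathcal H=\mathcal K\oplus L^2(S),\qquad l=*d\oplus D_B.$$

**Lemma 2.2.** *For a tame parameter, $l$ is self-adjoint on $\mathcal H$ with domain $\mathcal H\cap H^1$ and has compact resolvent. Moreover $\|b\|_{L^2}\le C\|db\|_{L^2}$ on $\mathcal K$, and*
$$\|v\|_{L^{6/(3-2\sigma)}}\le C\|(1+|l|)^\sigma v\|_{L^2},\qquad0\le\sigma\le1.\tag{2.4}$$

*Proof.* By (2.1), if $b$ and $db$ are in $L^2$ on $Y^\circ$, the same is true in the sense of distributions on $Y$. The space of such forms does not depend on $g$, and smooth forms are dense in it. Hence $*d$ is self-adjoint on this domain. It vanishes on $dH^1$, so it preserves $\mathcal K$. By condition (3), the elements of its domain that lie in $\mathcal K$ are in $H^1$.

A form $b\in\mathcal K$ has the least norm in $b+dH^1$. Since $b_1(Y)=0$, Hodge theory for $g_*$ provides an element of this class of norm at most $C\|db\|_{L^2}$. Finally, (2.4) is clear for $\sigma=0$, follows from (2.3) for $\sigma=1$, and holds in between by interpolation. ∎

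Let $V$ be the domain of $(1+|l|)^{5/6}$, with norm $\|v\|_V=\|(1+|l|)^{5/6}v\|_{L^2}$. Then $V\subset L^{9/2}$. Let $f(\phi)\in H^1$ be the function of mean zero with $df(\phi)=(1-\pi)\tau(\phi)$, and put
$$q(b,\phi)=\big(\pi\tau(\phi),\ \rho(b)\phi+f(\phi)\phi\big).$$
The map $q$ sends $L^4$ to $L^2$. It is bounded and Lipschitz on bounded sets, with uniform constants.

As in [23], $\mathcal H$ is a slice for the gauge transformations $e^\xi$ with $\int\xi=0$, which play the role of the based gauge group. The gradient of $\mathbf{cs}$ for the quotient metric is $l+q$. The constant gauge group $S^1$ still acts.

Let $V_n$ be the span of the eigenvectors of $l$ with eigenvalues in $[-n,n]$. Let $p_n$ be the projection onto $V_n$, and let $V_n^-\subset V_n$ be the negative eigenspace.

## 3. Approximate trajectories: an a priori estimate

A *$\delta$-trajectory* is a $C^1$ path $u:\mathbb R\to V_n$, for some $n$, with
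$$\|\partial_tu+lu+q(u)\|_{L^2}\le\delta\quad\text{for all }t.$$
The next proof uses a test function of Moser type, as does [28, Lemma 8.6].

**Proposition 3.1.** *There is $R_0=R_0(\Lambda)$ with the following property. For every $R$ there is $\delta=\delta(\Lambda,R)>0$ such that, for any tame parameter with constant $\Lambda$, every $\delta$-trajectory with $\sup\|u\|_V\le R$ satisfies $\sup\|u\|_V\le R_0$.*

*Proof.* Write $u=(b,\phi)$ and assume $\delta\le1$. Constants $C_R$ may also depend on $R$. We first bound $\|\phi(0)\|_{L^4}$ independently of $R$.

For compactly supported paths $y$ we have $\|(\partial_t+l)y\|^2=\|\partial_ty\|^2+\|ly\|^2$ in $L^2(\mathbb R;\mathcal H)$. Since $\|q(u)\|_{L^2}\le C_R$, this gives
$$\int_{-1}^1\big(\|\partial_tu\|_{L^2}^2+\|u\|_{H^1}^2\big)\,dt\le C_R.$$
On $\mathbb R\times Y^\circ$ consider the spinor $\Phi=\phi$ and the connection $A=B+a$, where $a=b+f(\phi)dt$. Then $\|\nabla_A\Phi\|_{L^2((-1,1)\times Y)}\le C_R$. The pair satisfies the four-dimensional equations
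$$D_A\Phi=0,\qquad\rho(d^+a)=(\Phi\Phi^*)_0$$
up to errors whose $L^2$ norm on each slice is at most $C\delta$.

Choose a function $\chi(t)$ supported in $(-1,1)$ with $0\le\chi\le1$ and $\chi(0)=1$. For $M\ge1$ put
$$w=|\Phi|,\qquad\mu=\min(w,M),\qquad\psi=\chi^3\mu w.$$
Pair the Weitzenböck formula for $D_A$ with $\chi^6\mu^2\Phi$. This is legitimate because $\Phi$ is an $H^1$ limit of smooth sections supported away from $\mathbb R\times\Sigma$, we have $a\in L^4$ and $da\in L^2$, and the term containing $W$ is controlled by condition (2). Kato's inequality gives
$$\int\chi^6\mu^2\big(|dw|^2+\tfrac12w^4\big)\le\int6\chi^5|\chi'|\mu^2w|dw|+\int W\psi^2+C_RM^2\delta.\tag{3.1}$$

We have
$$|d\psi|^2\le8\chi^6\mu^2|dw|^2+C\chi^4\mu^2w^2.\tag{3.2}$$
By Young's inequality and by condition (2) on each slice, each of the two integrals on the right of (3.1) is at most
$$\tfrac14\int\chi^6\mu^2|dw|^2+C\int\chi^4\mu^2w^2.$$
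Since $(\chi^4\mu^2w^2)^{3/2}\le\chi^6\mu^2w^4$, the last term can be absorbed into the left side of (3.1), at the cost of a constant. With (3.2) we obtain $\int|d\psi|^2\le C+C_RM^2\delta$. As $\psi$ vanishes at $t=-1$, the same bound holds for $\|\psi(0)\|_{L^2}^2$.

At $t=0$ we also have
$$\|w^2-\psi\|_{L^2}^2\le\int_{w>M}w^4\le M^{-1/2}\int w^{9/2}\le C_RM^{-1/2}.$$
Choose $M$ large and then $\delta$ small. This gives $\|\phi(0)\|_{L^4}\le C$, and by translation $\|\phi(t)\|_{L^4}\le C$ for all $t$.

On the spectral subspace where $|l|\ge\lambda_0>0$, the operator $e^{-|t||l|}:\mathcal H\to V$ has norm at most $C(\lambda_0)|t|^{-5/6}e^{-\lambda_0|t|/2}$. This function is integrable. By Duhamel's formula, a bounded path $y:\mathbb R\to V_n$ in that subspace satisfies
$$\sup\|y\|_V\le C(\lambda_0)\sup\|(\partial_t+l)y\|_{L^2}.$$
Lemma 2.2 allows us to apply this to $b$, so $\|b\|_V\le C$. Hence $\|q(u)\|_{L^2}\le C$. The same estimate now bounds the part of $\phi$ on which $|l|\ge1$. The remaining part is bounded by $C\|\phi\|_{L^2}$. ∎

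## 4. The Floer spectrum and its stability

We say that parameters *converge* if they converge smoothly on compact subsets of $Y^\circ$. In this section the $(g_j,B_j)$ are tame with a common constant $\Lambda$ and converge to $(g,B)$. Their $L^2$ spaces coincide and have uniformly equivalent norms. We regard spectral projections as operators on this common space that vanish on $dH^1$.

**Lemma 4.1.** *The limit $(g,B)$ is tame with constant $\Lambda$. If $\pm n$ are not eigenvalues of $l$, then $p_{j,n}\to p_n$ and $l_jp_{j,n}\to lp_n$ in norm. If $v_j\in\mathcal H_j$ converge to $v$ in $L^4$, then $q_j(v_j)\to q(v)$ in $L^2$.*

*Proof.* Conditions (1) and (2) pass to the limit. Suppose that $\psi_j$ and $\mathcal D_j\psi_j$ are bounded in $L^2$. By (2.3), the $\psi_j$ are bounded in $L^6$ and in $H^1_{\rm loc}(Y^\circ)$. So a subsequence converges in $L^p$ for all $p<6$. The limit $\psi$ lies in $H^1$ by lower semicontinuity, and $\mathcal D_j\psi_j\rightharpoonup\mathcal D\psi$.

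Apply this to $\psi_j=(\mathcal D_j\pm i)^{-1}y$ for a fixed $y\in L^2$. It shows that $\mathcal D\pm i:H^1\to L^2$ is onto, which is condition (3).

Let $\Pi_j$ be the orthogonal projection onto $\mathcal H_j$. The inner products converge by dominated convergence, and the subspace $dH^1$ is fixed. Hence $\Pi_j\to\Pi$ strongly, and $y_j\rightharpoonup y$ implies $\Pi_jy_j\rightharpoonup\Pi y$. The compactness just proved then shows that
$$(l_j-i)^{-1}\Pi_jy_j\to(l-i)^{-1}\Pi y\quad\text{whenever }y_j\rightharpoonup y.$$
So these compact operators converge in norm, and the assertion about spectral projections follows.

Finally, the strong convergence of the $\Pi_j$ gives $f_j(\phi_j)\to f(\phi)$ in $H^1$. This proves the last assertion. ∎

**Lemma 4.2.** *Given $R$ and $\delta$, there is $n_0$ such that*
$$\|q_j(v)-p_{j,n}q_j(v)\|_{L^2}+\|q_j(v)-p_{j,n}q_j(p_{j,n}v)\|_{L^2}\le\delta$$
*for all $j$, all $n\ge n_0$ and all $v$ with $\|v\|_{V_j}\le R$. The same holds for the limit parameter.*

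*Proof.* By (2.4) with $\sigma=3/4$, we have $\|v-p_{j,n}v\|_{L^4}\le CRn^{-1/12}$. So it suffices to treat the first term. This estimate and the compactness in the preceding proof show that any sequence $v_k$, with $v_k$ in the $R$-ball of $V_{j_k}$, has a subsequence converging in $L^4$.

Let $n_k\to\infty$. After passing to a subsequence, either $j_k$ is constant or $j_k\to\infty$, and $q_{j_k}(v_k)$ converges in $L^2$ to some $y$. Suppose $j_k\to\infty$. For every fixed $n$ as in Lemma 4.1,
$$\limsup_k\|(1-p_{j_k,n_k})q_{j_k}(v_k)\|\le\|(1-p_n)y\|.$$
The right side tends to zero as $n\to\infty$. The case of constant $j_k$, or of the limit parameter, is the same. ∎

We use the standard properties of the equivariant Conley index: continuation, products, and passage to fixed point sets. See [9] and [23, 24].

Take $R=2R_0$, let $\delta$ be as in Proposition 3.1, and let $n\ge n_0$. The $R$-ball in $V_n$ is then an isolating neighbourhood for the flow of $-(l+p_nq)$. Denote its $S^1$-equivariant Conley index by $I_n$.

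Let $n'\ge n$. The $R$-ball in $V_{n'}$ remains isolating along the linear homotopy from $p_{n'}q$ to $p_nqp_n$, because all complete orbits in it are $\delta$-trajectories. The last flow is the product of the flow on $V_n$ with a linear flow. Hence $I_{n'}$ is the suspension of $I_n$ by $V_{n'}^-\ominus V_n^-$. By Proposition 3.1, enlarging $R$ does not change the isolated invariant set once $n$ is large.

**Definition 4.3.** The *Floer spectrum* of a tame parameter is
$$SWF(g,B)=\Sigma^{-V_n^-}I_n,\qquad n\ge n_0.$$
The *Bott-type homology* $FH_*(g,B)$ and *cohomology* $FH^*(g,B)$ are its non-equivariant homology and cohomology, with any coefficient group.

Suppose that the parameter is smooth and $B$ is flat. Elliptic bootstrapping bounds our invariant set in every Sobolev norm, independently of $n$. Conversely, by Proposition 3.1, it contains the invariant set of any fixed ball in a higher Sobolev norm once $n$ is large. So it is the invariant set used in [23], and $SWF(g,B)$ is Manolescu's spectrum up to suspension by a multiple of $\mathbb C$.

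The fixed set $I_n^{S^1}$ is a sphere, since the flow on forms is linear. So $I_n$ has reduced Euler characteristic $\pm1$, and
$$FH_*(g,B;\mathbb Q)\ne0.\tag{4.1}$$

**Theorem 4.4.** *For all large $j$,*
$$SWF(g_j,B_j)\simeq\Sigma^{-k_j\mathbb C}SWF(g,B).$$
*Here $k_j$ is the number of negative eigenvalues of $D_{B_j}$ among the $\dim_{\mathbb C}\ker D_B$ eigenvalues that tend to zero.*

*Proof.* Fix $n\ge n_0$ such that $\pm n$ are not eigenvalues of $l$. By Lemma 4.2, this one $n$ serves for all $j$. For large $j$, the projection $p_n$ identifies $V_{j,n}$ with $V_n$.

By Lemma 4.1 and (2.4), the vector fields and the norms converge uniformly on compact subsets of $V_n$. Hence for large $j$ the ball of radius $\frac32R_0$ isolates the invariant set of the $j$-th flow. It is also isolating along the linear homotopy to the limit flow. By continuation, $I_{j,n}\simeq I_n$.

Finally, $V_{j,n}^-\cong V_n^-\oplus\mathbb C^{k_j}$, because $*d$ has a uniform spectral gap on $\mathcal K_j$. ∎

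Let $\mathrm{sf}$ denote the net number of eigenvalues that pass from negative to non-negative values along a path. Applying Theorem 4.4 along a path of smooth parameters, we recover the known invariance.

**Corollary 4.5.** *For two smooth parameters, $SWF(g_1,B_1)\simeq\Sigma^{k\mathbb C}SWF(g_0,B_0)$, where $k$ is the complex spectral flow of the Dirac operator. If $B_0=B_1$ and the metrics are conformal, then $k=0$.*

The last statement holds because $\dim\ker D_B$ is a conformal invariant.

## 5. Index estimates

In this section $(g,B)$ is smooth and $\Lambda^{-1}g_*\le g\le\Lambda g_*$. The constants $C$ depend only on $(Y,g_*,\Lambda)$. In particular, they do not depend on any curvature bound. We write $\Delta=d^*d$ on functions.

**Lemma 5.1.** *There are smooth functions $u\ge1$ and $P\ge0$ with the following properties. The metric $\tilde g=u^4g$ has volume*
$$\mathcal V\le C(1+\|W\|_{L^{3/2}(g)})^{3/2},$$
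*and, with all quantities computed in $\tilde g$,*
$$\frac s4-|F_B|\ge P-2,\qquad\|\psi\|_{L^6}^2\le C\int(|d\psi|^2+P\psi^2)\tag{5.1}$$
*for all functions $\psi$.*

*Proof.* Choose a smooth $W_1\ge W$ with $\|W_1\|_{L^{3/2}}\le\|W\|_{L^{3/2}}+1$. Consider, in the metric $g$, the equation
$$\Delta u=(W_1+1)u-u^5.$$
The constant $1$ is a subsolution, and large constants are supersolutions. So there is a smooth solution $u\ge1$. Multiplying by $u$ gives $\int u^6\le\int(W_1+1)u^2$. By Hölder's inequality, $\mathcal V^{2/3}\le\|W_1+1\|_{L^{3/2}}$.

Put $P=u^{-4}(W_1+2)$. We have $s_{\tilde g}=u^{-5}(8\Delta u+s_gu)$ and $|F_B|_{\tilde g}=u^{-4}|F_B|_g$. Therefore
$$\tfrac14s_{\tilde g}-|F_B|_{\tilde g}\ge u^{-5}(2\Delta u-W_1u)=P-2.$$
The Sobolev inequality of $g$, applied to $u\psi$, gives
$$\|\psi\|^2_{L^6(\tilde g)}\le C\int\big(|d(u\psi)|_g^2+u^2\psi^2\big)\,dv_g=C\int\big(|d\psi|^2_{\tilde g}+(P-1)\psi^2\big)\,dv_{\tilde g}.$$
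This proves (5.1). ∎

For the rest of this section we use the metric $\tilde g$. Note that $\mathcal V\ge C^{-1}$, since $u\ge1$.

Let $G=d^*(dd^*+d^*d)^{-1}$ be defined on 2-forms by the *fixed* metric $g_*$. It is a pseudodifferential operator of order $-1$, and $dGF=F$ for exact $F$. We need two facts about it.

The first is the Sobolev inequality $\|GF\|_{L^3}\le C\|F\|_{L^{3/2}}$. Both norms are conformally invariant, so this also holds for $\tilde g$.

The second is that the operator $uGu$ on $L^2(g_*)$ has at most $C\nu^{-3}\int u^6\,dv_{g_*}$ singular values larger than $\nu$. Indeed, by Cwikel's theorem [8], the $k$-th singular value of $u(1+\Delta)^{-1/4}$ on $\mathbb R^3$ is at most $C\|u\|_{L^6}k^{-1/6}$. One localizes this and writes $G$ as a product of two operators of order $-\frac12$.

**Lemma 5.2.**

1. *The operator $*d$ on $\mathcal K$ has at most $C\mathcal V$ eigenvalues in $[-3,3]$.*
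2. *Suppose $|db|\le2$. Let $\phi_k$ be orthonormal eigenspinors of $D_{B+b}$ with eigenvalues in $[-3,3]$. Then $\sum|\phi_k|^2\le C$ pointwise. In particular, there are at most $C\mathcal V$ of them.*

*Proof.* (1) Let $\beta$ be in the span of the eigenforms in question, and put $F=d\beta$. Since $\beta$ has the least norm among the primitives of $F$,
$$\|F\|_{L^2}\le3\|\beta\|_{L^2}\le3\|GF\|_{L^2}.$$
In terms of $g_*$, this reads $\|u^{-1}F\|\le C\|uGu(u^{-1}F)\|$. The singular value estimate now bounds the dimension of the span.

(2) By (5.1), $D_{B+b}^2=\nabla^*\nabla+\mathcal R$ with $\mathcal R\ge P-4$. The domination theorem for heat semigroups [12] gives
$$|e^{-D_{B+b}^2}\phi|\le e^4\,e^{-(\Delta+P)}|\phi|.$$
The semigroup of $\Delta+P$ is sub-Markovian. For such a semigroup, the Sobolev inequality in (5.1) implies $\|e^{-(\Delta+P)}\|_{L^2\to L^\infty}\le C$; see [15, Theorem 2.4.2]. Hence $\sum e^{-2\lambda_k^2}|\phi_k|^2\le C$ pointwise, where the $\lambda_k$ are the eigenvalues. ∎

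**Lemma 5.3.** *Let $(b,\phi)\in\mathcal H$ solve (2.2), and let $l+T$ be the Hessian of $\mathbf{cs}|_{\mathcal H}$ at this point. Then*
$$|\mathrm{sf}(l,\,l+T+\epsilon)|\le C\mathcal V^{4/3}\qquad\text{for }|\epsilon|<1.$$

*Proof.* The Weitzenböck formula and (5.1) give
$$\tfrac12\Delta|\phi|^2+(P-2)|\phi|^2+\tfrac12|\phi|^4\le0.$$
By the maximum principle $|\phi|\le2$, and so $|db|\le2$.

The Hessian is the quadratic form
$$\langle\beta,*d\beta\rangle+\langle\psi,D_{B+b}\psi\rangle+2\,\mathrm{Re}\langle\psi,\rho(\beta)\phi\rangle.$$
Thus $l+T+\epsilon$ differs from $*d\oplus D_{B+b}$ by an operator of norm less than $3$. By Lemma 5.2, the spectral flow between these two operators is at most $C\mathcal V$ in absolute value.

It remains to estimate $\mathrm{sf}(D_B,D_{B+b})$. Put $b_*=G\,db$. The form $b-b_*$ is exact, so by gauge invariance we may replace $b$ by $b_*$. Put $D_t=D_{B+tb_*}$ for $0\le t\le1$. Lemma 5.2(2) applies to each $D_t$.

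Let $\zeta$ be a smooth increasing function with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[1,\infty)$. The function
$$N(t)=\mathrm{tr}\big(\zeta(D_t)-1_{[0,\infty)}(D_t)\big)$$
satisfies $|N|\le C\mathcal V$, and its jumps record the spectral flow. Hence
$$\mathrm{sf}(D_0,D_1)=\int_0^1\mathrm{tr}\big(\zeta'(D_t)\rho(b_*)\big)\,dt-N(1)+N(0).$$
By the pointwise bound in Lemma 5.2(2), the absolute value of the integrand is at most
$$C\|b_*\|_{L^1}\le C\mathcal V^{2/3}\|b_*\|_{L^3}\le C\mathcal V^{2/3}\|db\|_{L^{3/2}}\le C\mathcal V^{4/3}.$$
∎

**Proposition 5.4.** *The groups $FH_k(g,B)$ and $FH^k(g,B)$ vanish for*
$$|k|>C\big(1+\|W\|_{L^{3/2}(g)}\big)^2.$$

*Proof.* By Corollary 4.5 we may replace $g$ by $\tilde g$. We first replace the approximate flow by a gradient flow.

At the point $(b,\phi)$, the quotient metric assigns to $(\beta,\psi)$ the norm
$$\inf_\xi\|(\beta-d\xi,\ \psi+\xi\phi)\|_{L^2},$$
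where $\xi$ ranges over imaginary functions of mean zero. On the $R$-ball of $V$ this norm is uniformly equivalent to the $L^2$ norm, with a constant depending on $R$ and the parameter.

The gradient of $\mathbf{cs}|_{V_n}$ at $v$ is the best approximation to $lv+q(v)$ from $V_n$ in this norm. Since $lv\in V_n$, the error is at most a fixed multiple of $\|(1-p_n)q(v)\|_{L^2}$. By Lemma 4.2 and Proposition 3.1, for large $n$ we can deform $l+p_nq$ linearly to this gradient while the ball stays isolating.

Perturb $\mathbf{cs}|_{V_n}$ slightly to a Morse function. Then $I_n$ is built, non-equivariantly, from one cell for each perturbed critical point in the ball. The dimension of such a cell lies between the index and the index plus nullity of a nearby critical point of $\mathbf{cs}|_{V_n}$. So it suffices to show that, for large $n$, these two numbers are within $C\mathcal V^{4/3}$ of $\dim V_n^-$.

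Let $v_n$ be any sequence of critical points of $\mathbf{cs}|_{V_n}$ in the ball, with $n\to\infty$. By elliptic bootstrapping, a subsequence converges smoothly to a solution of (2.2). The Hessians are $p_n(l+T_n)p_n$, where $T_n\to T$ in norm. Choose $0<\epsilon<1$ such that both operators $l+T\pm\epsilon$ are invertible. For large $n$, the Hessian lies strictly between the two forms $p_n(l+T\pm\epsilon)p_n$ on $V_n$.

The operators $l+t\,p_n(T\pm\epsilon)p_n$ converge to $l+t(T\pm\epsilon)$ in the norm resolvent sense, uniformly for $t\in[0,1]$. Hence for large $n$ these two forms have index
$$\dim V_n^--\mathrm{sf}(l,\,l+T\pm\epsilon).$$
Lemmas 5.3 and 5.1 complete the proof. ∎

## 6. Conical parameters and smoothing

We call the arcs and circles of $\Sigma$ its edges. To each edge $e$ assign numbers $\beta_e>0$ and $\alpha_e\in\mathbb R$. On a small disc with polar coordinates $(\theta,\varphi)$, put
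$$h_\beta=d\theta^2+\beta^2\sin^2\theta\,d\varphi^2.$$

**Definition 6.1.** A parameter $(g_0,B_0)$ is *standard* if it has the following form near $\Sigma$.

1. A neighbourhood of each edge is the product of the edge with a disc, and $g_0=dz^2+w(z)^2h_{\beta_e}$ there, with $w$ smooth and positive.
2. Near each vertex there are smooth polar coordinates $(r,y)\in[0,r_0)\times S^2$ in which the edges are rays and $g_0=dr^2+r^2h$. Here $h$ has curvature $1$ and equals $h_{\beta_e}$ near the point corresponding to $e$. The coordinates in (1) agree with these near the vertex, where $w=r$.
3. $B_0=B_1+i\vartheta$, where $B_1$ is smooth on $Y$ and flat near $\Sigma$, and $\vartheta$ is a closed real 1-form. It equals $\alpha_e\,d\varphi$ along $e$ and is pulled back from $S^2$ near each vertex.

A parameter $(g,B)$ is *conical* if, for some standard parameter, $g$ is uniformly equivalent to $g_0$, the first two $g_0$-covariant derivatives of $g$ are bounded, and $B-B_0$ and $d(B-B_0)$ are bounded. It is *admissible* if (1.2) holds.

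Smooth parameters are the case $\Sigma=\emptyset$. A conical parameter has bounded curvature on $Y^\circ$, so it satisfies conditions (1) and (2) of Definition 2.1.

Changing $\alpha_e$ by an integer amounts to changing the extension of $\mathfrak s|_{Y^\circ}$ across $e$. The Gauss–Bonnet formula for $h$ gives $\sum(1-\beta_e)<2$ at each vertex. Hence (1.2) implies
$$\sum_{e\text{ at the vertex}}|\alpha_e|<1.\tag{6.1}$$
For any extension across the edges, the signed sum of the $\alpha_e$ at a vertex is an integer. Up to sign, it is half the Chern number of the extension on the small sphere. So if we choose the extension for which (1.2) holds, this integer vanishes by (6.1), and the spin$^c$ structure extends over the vertices as well.

**Lemma 6.2.** *Let $0<\beta<1$ and $|\alpha|\le\frac12(1-\beta)$. For small $\varepsilon$ there are a smooth metric $h^\varepsilon$ and a smooth 1-form $\vartheta^\varepsilon$ on the disc with the following properties. They agree with $h_\beta$ and $\alpha\,d\varphi$ outside a disc of radius $O(\varepsilon)$. The metrics $h^\varepsilon$ are uniformly equivalent to $h_\beta$. Their curvature satisfies*
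$$K\ge1+2|d\vartheta^\varepsilon|.\tag{6.2}$$

*Proof.* Let $k\ge0$ be a multiple of a fixed bump function supported in $(\varepsilon/2,\varepsilon)$. Solve
$$f''+(1+k)f=0,\qquad f(0)=0,\quad f'(0)=1.$$
Increase the multiple from zero until $f'(\varepsilon)=0$. During this process $(f^2+f'^2)(\varepsilon)$ passes from $1$ to a value at most $\varepsilon^2$. So for a suitable multiple we have $f(\sigma)=\beta\sin(\sigma+c)$ for $\sigma\ge\varepsilon$, with $0<\varepsilon+c<\pi/2$.

Sturm comparison, applied backwards from $\sigma=\varepsilon$, gives $c>0$ and $f\le\beta\sin(\sigma+c)$ on $[0,\varepsilon]$. Therefore
$$\int_0^\varepsilon kf=1-f'(\varepsilon)-\int_0^\varepsilon f\ \ge\ 1-\beta\cos c\ \ge\ 1-\beta.$$
Put
$$h^\varepsilon=d\sigma^2+f^2d\varphi^2,\qquad\vartheta^\varepsilon=\alpha\,\frac{\int_0^\sigma kf}{\int_0^\varepsilon kf}\,d\varphi.$$
Then $K=1+k$ and $|d\vartheta^\varepsilon|\le|\alpha|k/(1-\beta)\le k/2$. This is (6.2).

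Since $f(\varepsilon)\le\varepsilon$, we have $c=O(\varepsilon)$. Since $f$ is concave, $\frac12\beta\sigma\le f\le\sigma$ on $[0,\varepsilon]$. Now identify the two discs by a uniformly bi-Lipschitz radial diffeomorphism with $\theta=\sigma$ near $0$ and $\theta=\sigma+c$ for $\sigma\ge\varepsilon$. ∎

**Proposition 6.3.** *An admissible standard parameter is tame. Its Floer spectrum is that of a smooth parameter on $(Y,\mathfrak s)$, up to suspension by a multiple of $\mathbb C$.*

*Proof.* *Step 1: the edges.* Replace $(h_{\beta_e},\alpha_e\,d\varphi)$ by $(h^\varepsilon,\vartheta^\varepsilon)$ along every edge with $\beta_e<1$, including its ends near the vertices. Edges with $\beta_e=1$ have $\alpha_e=0$ and are already smooth. The resulting parameters $(g_\varepsilon,B_\varepsilon)$ are smooth away from the vertices. They are uniformly equivalent to $g_0$ and converge to $(g_0,B_0)$.

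For the metric $dz^2+w^2h^\varepsilon$, the Ricci eigenvalues are
$$-\frac{2w''}{w}\qquad\text{and}\qquad\frac{K-w'^2}{w^2}-\frac{w''}{w}.$$
Furthermore,
$$\frac s4-|F_B|=\frac{K-w'^2-2|d\vartheta^\varepsilon|}{2w^2}-\frac{w''}{w}.$$
The same formulas, with $w=r$, hold on the cones at the vertices. By (6.2), all these quantities are non-negative near the vertices. Elsewhere they are bounded below independently of $\varepsilon$. Thus $(g_\varepsilon,B_\varepsilon)$ satisfies conditions (1) and (2) of Definition 2.1 with a uniform constant.

*Step 2: the vertices.* Fix $\varepsilon$. At a vertex, the cross-section is now a smooth pair $(h,\vartheta)$ on $S^2$ satisfying (6.2). Write $h=e^{2v}h_1$, where $h_1$ has curvature $1$. For $0\le\lambda\le1$ put $h_\lambda'=e^{2\lambda v}h_1$, with curvature $K_\lambda$ and area form $dA_\lambda$. By the convexity of the exponential function, we have the inequality of measures
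$$K_\lambda\,dA_\lambda=(1-\lambda)\,dA_0+\lambda K_1\,dA_1\ \ge\ dA_\lambda+2|\lambda\,d\vartheta|.$$
So $(h'_\lambda,\lambda\vartheta)$ satisfies (6.2) for all $\lambda$. We can also join $h_1$ to the standard metric of the coordinate sphere through metrics of curvature $1$. This gives a smooth path $(h^t,\vartheta^t)$, $t\in\mathbb R$, satisfying (6.2). It is the standard pair with $\vartheta^t=0$ for $t\le-1$, and it is $(h,\vartheta)$ for $t\ge0$.

For small $\eta>0$ use, near the vertex, the parameter
$$dr^2+r^2h^{t(r)},\qquad B_1+i\vartheta^{t(r)},\qquad t(r)=\eta\log(r/\eta).$$
It is Euclidean near $r=0$ and is unchanged for $r\ge\eta$. We thus obtain smooth parameters on $(Y,\mathfrak s)$. They converge to $(g_\varepsilon,B_\varepsilon)$ as $\eta\to0$, and their metrics are uniformly equivalent, with a constant depending on $\varepsilon$.

At each radius, their curvatures differ from those of the exact cone over $(h^t,\vartheta^t)$ by at most $C_\varepsilon\eta/r^2$. The exact cones have $W'=0$. So $W'\le C+C_\varepsilon\eta/r^2$. By Hardy's inequality, condition (2) holds with a constant independent of $\eta$, once $\eta$ is small.

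*Step 3: the limits.* Apply Lemma 4.1 and Theorem 4.4 as $\eta\to0$. They show that $(g_\varepsilon,B_\varepsilon)$ satisfies condition (3) and has the asserted Floer spectrum. By Step 1, these parameters are then tame with a constant independent of $\varepsilon$. A second application of Lemma 4.1 and Theorem 4.4, as $\varepsilon\to0$, finishes the proof. ∎

**Proposition 6.4.** *Proposition 6.3 holds for every admissible conical parameter. Conversely, let $(g,B)$ be conical, and suppose that for some edge $e$ no number in $\alpha_e+\mathbb Z$ satisfies (1.2). Then $D_B$ is not essentially self-adjoint.*

*Proof.* Join the parameter linearly to the standard one. Along this path the curvature on $Y^\circ$ is uniformly bounded, and the $H^1$ norms are uniformly equivalent. The operators $\mathcal D_t\pm i:H^1\to L^2$ are norm continuous in $t$, and they are uniformly bounded below by (2.3). By the method of continuity, they are onto either for all $t$ or for none. The same is true for the Dirac operators alone.

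In the admissible case, the whole path is therefore tame with a uniform constant. Theorem 4.4 gives the first assertion.

For the converse we may assume that the parameter is standard. Consider the punctured disc with metric $h_\beta$ and connection form $i\alpha\,d\varphi$. Holomorphic and antiholomorphic monomials give harmonic spinors whose norms are comparable to $\theta^\gamma$, where
$$\gamma=\frac{k+\frac12(1-\beta)\pm\alpha}{\beta},\qquad k\in\mathbb Z.$$
Under our assumption, one of these exponents lies in $(-1,0)$. Multiply the corresponding spinor by cut-off functions in $\theta$ and $z$. The result $\psi$ satisfies $\psi,D_B\psi\in L^2$, but $\psi\notin H^1$. ∎

**Lemma 6.5.** *Let $O$ be a closed oriented 3-orbifold with underlying manifold $Y$, and let $\mathfrak t$ be an orbifold spin$^c$ structure on $O$. Then $\mathfrak t$ determines a spin$^c$ structure $|\mathfrak t|$ on $Y$ for which every orbifold metric and connection is, up to gauge, an admissible conical parameter.*

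*If the singular set is a link with orders $n_1,\dots,n_c$, then each spin$^c$ structure on $Y$ equals $|\mathfrak t|$ for exactly $n_1\cdots n_c$ classes $\mathfrak t$.*

*Proof.* Linear charts at the vertices and equivariant tubular neighbourhoods of the edges give an orbifold metric of standard form, with $\beta_e=1/n_e$. There is an orbifold connection that is flat near $\Sigma$. Other choices differ from these by smooth orbifold tensors, which have bounded derivatives.

Extend $\mathfrak t$ across an edge in any way. The eigenvalues of the spinor holonomy around small meridians tend to
$$\exp2\pi i\big(-\alpha_e\pm\tfrac12(1-\beta_e)\big).$$
The orbifold condition is that these are $n_e$-th roots of unity. So there is exactly one extension for which
$$\alpha_e\in\Big\{\frac{n_e-1}{2n_e}-\frac k{n_e}\ :\ 0\le k<n_e\Big\}.$$
These numbers satisfy (1.2). By (6.1), this extension continues over the vertices, and it defines $|\mathfrak t|$.

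Conversely, if $\Sigma$ is a link, any spin$^c$ structure on $Y$ together with any such numbers $\alpha_e$ defines an orbifold spin$^c$ structure. ∎

## 7. Invariance

We can now state and prove the main result.

**Theorem 7.1.** *Let $Y$ be a rational homology sphere with a spin$^c$ structure $\mathfrak s$.*

1. *Let $(g_0,B_0)$ and $(g_1,B_1)$ be admissible conical parameters, possibly with different singular sets, angles and holonomies. Then their Floer spectra are defined, and*
$$SWF(g_1,B_1)\simeq\Sigma^{k\mathbb C}SWF(g_0,B_0)$$
*as $S^1$-spectra for some integer $k$. In particular, their Bott-type homology and cohomology are isomorphic, with a shift of degree $m=2k$.*

2. *Suppose that both parameters are smooth and that $\Lambda^{-1}g_*\le g_i\le\Lambda g_*$. Then $k$ is the spectral flow of the Dirac operator, and*
$$|m|\le C\big(1+\|W_0\|_{L^{3/2}}+\|W_1\|_{L^{3/2}}\big)^2,$$
*where $W_i=\max(|F_{B_i}|-s_{g_i}/4,\,0)$ and $C$ depends only on $(Y,g_*,\Lambda)$.*

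*Proof.* (1) By Proposition 6.4, each of the two spectra is a suspension of the spectrum of a smooth parameter. Now apply Corollary 4.5.

(2) The identification of $k$ is Corollary 4.5. By (4.1), there is a degree $j$ with $FH_j(g_0,B_0;\mathbb Q)\ne0$. Then $FH_{j+m}(g_1,B_1;\mathbb Q)\ne0$. Proposition 5.4 bounds both $|j|$ and $|j+m|$. ∎

Together with Lemma 6.5, part (1) gives the following.

**Corollary 7.2.** *Let $(O,\mathfrak t)$ be a closed oriented spin$^c$ 3-orbifold with $b_1=0$. Its Floer spectrum is that of the underlying manifold with the spin$^c$ structure $|\mathfrak t|$, up to suspension by a multiple of $\mathbb C$.*

Proposition 6.4 shows that the range in part (1) is the full range of essential self-adjointness. We close by showing that the exponents in part (2) are optimal.

**Proposition 7.3.** *For every $Y$, the exponent $2$ in Theorem 7.1(2) cannot be lowered. For $Y=S^3$, the norm $L^{3/2}$ cannot be replaced by $L^p$ with $p<3/2$.*

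*Proof.* Fix the metric $g_*$ and a flat connection $B$. Choose an imaginary 1-form $a$, supported in a small ball, with $\int a\wedge da\ne0$. By Taubes's theorem [27], the spectral flow from $D_B$ to $D_{B+ra}$ is
$$cr^2\int a\wedge da+o(r^2)\qquad\text{as }r\to\infty,$$
where $c\ne0$ is a universal constant. On the other hand, $\|W\|_{L^{3/2}}=O(r)$. This proves the first assertion.

Now let $g_*$ be the round metric on $S^3$. Pull $ra$ back by conformal dilations that shrink its support to radius $\varepsilon$. By conformal invariance, the spectral flow does not change. However, $\|W\|_{L^p}^p=O(\varepsilon^{3-2p})$ for fixed $r$, and this tends to zero when $p<3/2$. So the shift can be arbitrarily large while $\|W\|_{L^p}\le1$. ∎

## Appendix A. Branched covers

All coefficients in this appendix are in $\mathbb F_p$. By [20] and [17], the non-equivariant homology of the Floer spectrum is $\widehat{HF}(Y,\mathfrak s)$. The $U$-torsion in its $S^1$-equivariant Borel cohomology has the dimension of $HF_{\rm red}(Y,\mathfrak s)$; compare [21]. We write $HF_{\rm red}(Y)$ for the sum over all spin$^c$ structures.

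**Theorem A.1.** *Let a finite $p$-group $G$ act smoothly, effectively and preserving orientation on a rational homology sphere $\widetilde Y$. Assume that the isotropy groups are cyclic, which is automatic for odd $p$. Put $Y=\widetilde Y/G$, and let $n_1,\dots,n_c$ be the orders of the components of the branch link. Then (1.3) holds.*

*Moreover, for each $\mathfrak s$ on $Y$ there is $\tilde{\mathfrak s}$ on $\widetilde Y$ with*
$$\dim\widehat{HF}(Y,\mathfrak s)\le\dim\widehat{HF}(\widetilde Y,\tilde{\mathfrak s}).$$

*Proof.* Fix an invariant metric. An orbifold spin$^c$ structure $\mathfrak t$ on $\widetilde Y/G$ is a spin$^c$ structure $\tilde{\mathfrak s}$ on $\widetilde Y$ together with a lift of the action. For an invariant connection, the approximate flow of the orbifold is the restriction of the flow of $\widetilde Y$ to the $G$-fixed subspace. So its Conley index is the $G$-fixed set of the Conley index upstairs. The second assertion now follows from Smith's inequality, Lemma 6.5 and Corollary 7.2.

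Let $X$ be one of these Conley indices. It has the equivariant homotopy type of a finite complex, and $S^1$ acts freely off the sphere $X^{S^1}$. By the localization theorem, the restriction map
$$\widetilde H^*_{S^1}(X)\to\widetilde H^*_{S^1}(X^{S^1})\cong\mathbb F_p[U]$$
has kernel the $U$-torsion and image an ideal $(U^h)$. Write $T(X)$ for the dimension of the torsion and $h(X)$ for the exponent. Then
$$\dim H^*(X/S^1,X^{S^1})=T(X)+h(X).\tag{A.1}$$

The Conley index $X^*$ of the reversed flow is equivariantly $V_n$-dual to $X$; see [24, §2] and [2]. Hence
$$T(X^*)=T(X),\qquad h(X)+h(X^*)=N,\tag{A.2}$$
where $N$ is the complex dimension of the spinor part of $V_n$.

Let $G'\subset G''\subset G$ be subgroups with $G'$ normal of index $p$ in $G''$. Put $O'=\widetilde Y/G'$ and $O''=\widetilde Y/G''$. Suppose that a structure $\mathfrak t'$ on $O'$ is pulled back from $O''$. Then $S^1\times\mathbb Z/p$ acts on its Conley index $X$.

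The graphs of the $p$ characters $\mathbb Z/p\to S^1$ are subgroups $\Gamma_1,\dots,\Gamma_p$. Their fixed sets $X_i=X^{\Gamma_i}$ are the Conley indices of structures $\mathfrak t_1,\dots,\mathfrak t_p$ on $O''$. Every structure with pull-back $\mathfrak t'$ occurs among these, because a line bundle on $O''$ with trivial pull-back is given by a character.

The fixed set of $\mathbb Z/p$ in $(X\setminus X^{S^1})/S^1$ is the disjoint union of the sets $(X_i\setminus X_i^{S^1})/S^1$. Smith's inequality for pairs and (A.1) therefore give
$$\sum_i\big(T(X_i)+h(X_i)\big)\le T(X)+h(X).$$
Add to this the same inequality for $X^*$. The spinor part of $V_n$ is the direct sum of its $\Gamma_i$-fixed subspaces. So by (A.2) the terms $h$ cancel, and we obtain
$$\sum_iT(X_i)\le T(X).$$
Summing over $\mathfrak t'$, we find that the total of $T$ over all orbifold spin$^c$ structures on $O''$ is at most the total on $O'$.

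Apply this along a composition series of $G$. The total for $\widetilde Y$ is $\dim HF_{\rm red}(\widetilde Y)$. By Corollary 7.2 and Lemma 6.5, the total for the orbifold $\widetilde Y/G$ is $n_1\cdots n_c\dim HF_{\rm red}(Y)$. ∎

The factor in (1.3) can be attained. For the five-fold cover $\Sigma(2,3,35)\to\Sigma(2,3,7)$, branched along the fibre of order $7$, the reduced groups have dimensions $5$ and $1$.

## References

[1] P. Albin and J. Gell-Redman, *The index of Dirac operators on incomplete edge spaces*, SIGMA 12 (2016).

[2] D. Baraglia and P. Hekmati, *Equivariant Seiberg–Witten–Floer cohomology*, Algebr. Geom. Topol. 24 (2024).

[3] D. Baraglia and P. Hekmati, *Floer homotopy type and eta invariants of Seifert 3-manifolds fibering over $\mathbb{RP}^2$*, arXiv:2604.19195.

[4] J. Cheeger and M. Gromov, *Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss–Bonnet theorem for open manifolds*, J. Differential Geom. 21 (1985).

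[5] W. Chen, *Seiberg–Witten invariants of 3-orbifolds and non-Kähler surfaces*, J. Gökova Geom. Topol. 6 (2012).

[6] A. W. Chou, *The Dirac operator on spaces with conical singularities and positive scalar curvatures*, Trans. Amer. Math. Soc. 289 (1985).

[7] T. H. Colding and A. Naber, *Characterization of tangent cones of noncollapsed limits with lower Ricci curvature bounds and applications*, Geom. Funct. Anal. 23 (2013).

[8] M. Cwikel, *Weak type estimates for singular values and the number of bound states of Schrödinger operators*, Ann. of Math. 106 (1977).

[9] A. Floer, *A refinement of the Conley index and an application to the stability of hyperbolic invariant sets*, Ergodic Theory Dynam. Systems 7 (1987).

[10] K. A. Frøyshov, *Monopole Floer homology for rational homology 3-spheres*, Duke Math. J. 155 (2010).

[11] K. Hendricks, T. Lidman and R. Lipshitz, *Rank inequalities for the Heegaard Floer homology of branched covers*, Doc. Math. 27 (2022).

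[12] H. Hess, R. Schrader and D. A. Uhlenbrock, *Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds*, J. Differential Geom. 15 (1980).

[13] O. Hijazi, *A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors*, Comm. Math. Phys. 104 (1986).

[14] Ç. Karakurt and T. Lidman, *Rank inequalities for the Heegaard Floer homology of Seifert homology spheres*, Trans. Amer. Math. Soc. 367 (2015).

[15] E. B. Davies, *Heat kernels and spectral theory*, Cambridge University Press, 1989.

[16] P. B. Kronheimer and T. S. Mrowka, *Monopoles and three-manifolds*, Cambridge University Press, 2007.

[17] Ç. Kutluhan, Y.-J. Lee and C. H. Taubes, *HF = HM, I–V*, Geom. Topol. 24 (2020).

[18] C. LeBrun, *Kodaira dimension and the Yamabe problem*, Comm. Anal. Geom. 7 (1999).

[19] C. Li and C. Mantoulidis, *Positive scalar curvature with skeleton singularities*, Math. Ann. 374 (2019).

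[20] T. Lidman and C. Manolescu, *The equivalence of two Seiberg–Witten Floer homologies*, Astérisque 399 (2018).

[21] T. Lidman and C. Manolescu, *Floer homology and covering spaces*, Geom. Topol. 22 (2018).

[22] F. Lin and M. Lipnowski, *Closed geodesics and Frøyshov invariants of hyperbolic three-manifolds*, arXiv:2105.04675.

[23] C. Manolescu, *Seiberg–Witten–Floer stable homotopy type of three-manifolds with $b_1=0$*, Geom. Topol. 7 (2003).

[24] C. Manolescu, *Pin(2)-equivariant Seiberg–Witten Floer homology and the triangulation conjecture*, J. Amer. Math. Soc. 29 (2016).

[25] M. Marcolli and B.-L. Wang, *Equivariant Seiberg–Witten Floer homology*, Comm. Anal. Geom. 9 (2001).

[26] H. Sasahira and M. Stoffregen, *Seiberg–Witten Floer spectra for $b_1>0$*, Mem. Eur. Math. Soc. 17 (2025).

[27] C. H. Taubes, *Asymptotic spectral flow for Dirac operators*, Comm. Anal. Geom. 15 (2007).

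[28] G. Wang and R. Ye, *Equivariant and Bott-type Seiberg–Witten Floer homology: Part I*, arXiv preprint, January 1999.
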